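\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{FI-modules over Noetherian rings:\\ a proof by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

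\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg, Farb, and Nagpal proved that over a Noetherian ring, finite generation of an FI-module passes to its submodules. We give a short proof of their theorem from one combinatorial fact, valid over every ring: in a permutation-invariant module of linear combinations of words with at most $d$ letters, each element is a sum of elements of the module involving at most $2d$ of its letters. This fact is proved by using transpositions to remove one letter at a time. The theorem then comes down to a single ascending chain in a free module of finite rank over the coefficient ring.
\end{abstract}

\section{Introduction}

In \cite{CEFN}, Church, Ellenberg, Farb, and Nagpal showed that finitely generated FI-modules over any Noetherian ring are Noetherian. The case of a field of characteristic $0$ had been settled by Snowden \cite{Sn} and by Church--Ellenberg--Farb \cite{CEF}. The general theorem is what allows finite generation to be carried through spectral sequences with integral or mod $p$ coefficients, and it has since been reproved by Gr\"obner methods \cite{SS} and by homological methods \cite{Li,GL2}.

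The purpose of this paper is to give a simpler proof. It uses no shift functors, exact sequences, term orders, or well-quasi-orders. Its only induction is on the number of letters appearing in a linear combination of words.

\subsection{The Noetherian property}

Fix a commutative ring $R$.\footnote{Commutativity plays no part in the proofs; a left Noetherian ring would do wherever we ask for a Noetherian one.} An \emph{FI-module} is a functor $V$ to $R$-modules from the category $\FI$ of finite sets and injections. We write $V_S$ for its value on $S$, and $V_n$ for its value on $[n]=\{1,\ldots,n\}$. It is \emph{finitely generated} if finitely many elements of the $V_n$ suffice to generate it, meaning that no smaller sub-FI-module contains them all. The following is the main theorem of \cite{CEFN}.

\begin{maintheorem}[{\bf Noetherian property}]
\label{thm:noetherian}
Let $R$ be a Noetherian ring. Every sub-FI-module of a finitely generated FI-module over $R$ is itself finitely generated.
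\end{maintheorem}

The proof occupies \S\ref{sec:words} and \S\ref{sec:noetherian}. Its idea can be seen in the simplest case. Let $U$ be a permutation-invariant submodule of $Re_1\oplus Re_2\oplus\cdots$, and let $u=\sum r_ae_a\in U$. If we exchange $a$ with an index $c$ that $u$ does not use and subtract the result from $u$, we find that $r_a(e_a-e_c)\in U$. By symmetry $r_a(e_a-e_1)\in U$. Hence
\[u=\sum_{a>1}r_a(e_a-e_1)+\Big(\sum_a r_a\Big)e_1\]
is a sum of elements of $U$ that use at most two indices each, and all of $U$ is controlled by $U\cap(Re_1\oplus Re_2)$. We will see that the same move works for words with $d$ letters, with $2d$ in place of two (Proposition~\ref{pr:support}).

For completeness we also recover the two companion results of \cite{CEFN}, in \S\ref{sec:polynomial} and \S\ref{sec:inductive}.

\begin{maintheorem}[{\bf Polynomial dimension}]
\label{thm:polynomial}
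For a finitely generated FI-module $V$ over a field $k$, the function $n\mapsto\dim_kV_n$ agrees for large $n$ with an integer-valued polynomial.
\end{maintheorem}

\begin{maintheorem}[{\bf Inductive description}]
\label{thm:inductive}
For a finitely generated FI-module $V$ over a Noetherian ring, there is an $N\geq0$ such that the natural map
\[\colim_{S\subset[n],\ \abs{S}\leq N}V_S\longrightarrow V_n\]
is an isomorphism for every $n$. Here the subsets $S$ are ordered by inclusion.
\end{maintheorem}

\subsection{Relation to earlier work}

\para{Other proofs of Theorem~\ref{thm:noetherian}}
The proof in \cite{CEFN} is an induction on the generating degree. It decomposes every shift of a free FI-module and studies a limit of projections of the shifted submodule. The proof of Sam--Snowden \cite{SS}, of which Krause \cite{Kr} gives a self-contained account, passes to ordered sets. It needs a term order compatible with the morphisms, a well-quasi-ordering lemma, and a theory of initial submodules that combines this lemma with the chain condition on $R$.

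Closest to ours are the proofs of Li \cite{Li} and Gan--Li \cite{GL2}, which use the derivative functor; see also Djament \cite{Dj}. The operator $\partial$ below is a concrete form of that functor, and our passage from $W$ to $\bigcup W_n$ corresponds to their passage to a torsion-free quotient. In those papers the Noetherian property is itself proved by induction, with the snake lemma used to control the torsion and the failure of the derivative to be exact. Here we write down an explicit lift of each element of the derivative (Lemma~\ref{lem:lift}). As a result our induction involves no finiteness hypothesis at all, and the Noetherian hypothesis is applied only afterwards, to finitely generated $R$-modules.

\para{Differences of transpositions}
The operators $1-(a\ b)$ and their products are a familiar tool. They produce the generators of null designs \cite{GJ,GLL} and the ``cogs'' of orbit-finite linear algebra \cite{BFKM,GHL}, and Church--Ellenberg \cite{CE} use them to bound the regularity of FI-modules.

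\para{The bound $2d$}
Applied to free FI-modules, Proposition~\ref{pr:support} says that a torsion-free FI-module generated in degree $\leq d$ has its relations in degree $\leq2d$. This bound is known: it follows from the regularity estimate that Li--Ramos obtain from local cohomology (\cite[Theorem~F]{LR}; see also \cite[\S3]{Li}). Our contribution is the direct proof of the bound, and its use as the starting point from which the Noetherian property follows.

\section{Bounded support and finiteness properties of FI-modules}

This section is self-contained; it relies on none of the results quoted above.

\subsection{General results on words}
\label{sec:words}

In this subsection $R$ is arbitrary. Let $F$ be the free $R$-module on the set of all \emph{words}, by which we mean finite sequences of integers. The \emph{words of} an element $u\in F$ are those with nonzero coefficient, and an integer \emph{occurs} in $u$ if it is an entry of one of them.

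Let $X\subset\Z$ be an infinite set, whose elements we call \emph{letters}. The group $\Sym(X)$ of permutations of $X$ acts on $F$ entry by entry, fixing the integers outside $X$. We write $(a\ b)$ for a transposition, and $\supp_Xu$ for the finite set of letters that occur in $u$.

\begin{definition}[{\bf Symmetric submodules}]
A submodule $U\subset F$ is \emph{symmetric of degree $\leq d$ in $X$} if it is stable under $\Sym(X)$ and each word of each element of $U$ contains at most $d$ distinct letters.
\end{definition}

Given a letter $a$, let $\partial=\partial_a\colon F\to F$ be the linear map that fixes the words containing $a$ and kills all other words. It commutes with $\Sym(X-a)$. So if $U$ is symmetric of degree $\leq d$ in $X$, with $d\geq1$, then
\begin{equation}
\label{eq:degree}
\partial U\text{ is symmetric of degree $\leq d-1$ in }X-a.
\end{equation}

\begin{lemma}[{\bf Lifting}]
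\label{lem:lift}
Let $U\subset F$ be a submodule stable under $\Sym(X)$, let $v\in\partial U$, and let $b\neq a$ be a letter that does not occur in $v$. Then $w=v-(a\ b)v$ lies in $U$ and satisfies $\partial w=v$.
\end{lemma}

\begin{proof}
Write $v=\partial y$ with $y\in U$, and choose a letter $c\neq a,b$ that does not occur in $y$. Neither $a$ nor $c$ occurs in $y-v$, so
\[v-(a\ c)v=y-(a\ c)y\in U.\]
Neither $b$ nor $c$ occurs in $v$, so applying $(b\ c)$ to this element gives $w$. Thus $w\in U$. Finally, $a$ does not occur in $(a\ b)v$, so $\partial w=\partial v=v$.
\end{proof}

\begin{proposition}[{\bf Bounded support}]
\label{pr:support}
Let $U$ be symmetric of degree $\leq d$ in $X$. Then every $u\in U$ is a sum of elements $w\in U$ with $\supp_Xw\subset\supp_Xu$ and $\abs{\supp_Xw}\leq2d$.
\end{proposition}

\begin{proof}
We induct on the size of $S=\supp_Xu$, for all $X$, $U$ and $d$ at once. If $\abs{S}\leq2d$ there is nothing to prove. Otherwise choose $a\in S$; since a word of $u$ contains $a$, we have $d\geq1$.

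By \eqref{eq:degree} and induction, $\partial u=\sum v_i$, where each $v_i\in\partial U$ has $\supp_{X-a}v_i$ contained in $S-a$ and of size at most $2d-2$. Since $\abs{S-a}\geq 2d$, some $b_i\in S-a$ does not occur in $v_i$. By Lemma~\ref{lem:lift}, the element $w_i=v_i-(a\ b_i)v_i$ lies in $U$ and satisfies $\partial w_i=v_i$. It involves at most $2d$ letters, all in $S$.

Now $\partial(u-\sum w_i)=0$, so $u-\sum w_i$ is an element of $U$ whose letters all lie in $S-a$. By induction it too is a sum of the required form.
\end{proof}

\subsection{The Noetherian property (Proof of Theorem~\ref{thm:noetherian})}
\label{sec:noetherian}

Recall that the free FI-module $M(e)$ assigns to $S$ the free $R$-module on the injections $f\colon[e]\inj S$. An element $v\in V_e$ defines a homomorphism $M(e)\to V$ by $f\mapsto f_*v$. A finitely generated FI-module is therefore a quotient of some $M=M(d_1)\oplus\cdots\oplus M(d_r)$.

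\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
A submodule of a quotient of $M$ is the image of a submodule of $M$, so it is enough to show that every sub-FI-module $W\subset M$ is finitely generated. Fix $d\geq0$ with all $d_i\leq d$.

\para{Passing to words}
Let $X=\{1,2,3,\ldots\}$, and identify the basis element $f\colon[d_i]\inj[n]$ of the $i$th summand of $M_n$ with the word $(-i,f(1),\ldots,f(d_i))$. Then $M_0\subset M_1\subset\cdots\subset F$, and injections $[m]\inj[n]$ act by substitution of letters. In particular $W_0\subset W_1\subset\cdots$, and we set
\[U=\bigcup_nW_n.\]
A permutation of $X$ acts on $W_n$ as some injection $[n]\inj[n']$ does, so $U$ is symmetric of degree $\leq d$ in $X$.

\para{Choosing $N$}
Each $M_n$ is a finitely generated module over the Noetherian ring $R$. The ascending chain $W_n\cap M_{2d}$ therefore stabilizes, and we can choose $N\geq2d$ with $U\cap M_{2d}\subset W_N$.

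\para{Proving that $W_0,\ldots,W_N$ generate $W$}
Let $n\geq N$ and $u\in U\cap M_n$. By Proposition~\ref{pr:support}, $u$ is a sum of elements of $U$ that each involve at most $2d$ letters, all in $[n]$. Each of these is a translate under $S_n$ of an element of $U\cap M_{2d}\subset W_N$. Thus
\begin{equation}
\label{eq:sandwich}
W_n\ \subset\ U\cap M_n\ \subset\ \sum_{\sigma\in S_n}\sigma W_N\ \subset\ W_n\qquad\text{for all }n\geq N.
\end{equation}
So $W$ is generated by $W_0,\ldots,W_N$. These are finitely generated $R$-modules, being submodules of $M_N$, and hence $W$ is finitely generated.
\end{proof}

\begin{remark}
The bound in Proposition~\ref{pr:support} is sharp over every nonzero ring. Let $U$ be spanned by the translates of
\[u=\prod_{i=1}^d\big(1-(2i-1\ \ 2i)\big)\cdot(1,3,\ldots,2d-1).\]
As in \cite{GLL}, replace each word by the corresponding product of commuting variables $x_a$. Elements of $U$ become multilinear forms $p$ of degree $d$ that are unchanged when a constant is added to all the variables. If $\prod_{a\in T}x_a$ appears in $p$, then $p$ is nonzero at the indicator vector $1_T$, hence at $1_T-1$, and so $p$ also has a monomial disjoint from $T$. Thus every element of $U$ with fewer than $2d$ letters is sent to $0$, whereas $u$ is not.
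\end{remark}

\subsection{Growth of dimensions (Proof of Theorem~\ref{thm:polynomial})}
\label{sec:polynomial}

As in \cite{CEFN}, we take finite differences. For $U\subset F$ and a finite set $S\subset X$, put $U_S=\{u\in U\mid\supp_Xu\subset S\}$.

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Write $V=M/W$ and form $U$ as in \S\ref{sec:noetherian}. The dimension of $M_n$ is a polynomial in $n$, and $W_n=U_{[n]}$ for $n\geq N$ by \eqref{eq:sandwich}. It therefore suffices to prove the following claim: if $U$ is symmetric of degree $\leq d$ in an infinite set $X$ and every $U_S$ is finite-dimensional, then $\dim U_S$ is eventually a polynomial in $\abs{S}$.

By symmetry $\dim U_S$ depends only on $\abs{S}$, and it is constant if $d=0$. Let $d\geq1$, fix $a\in X$, and let $S\ni a$ have at least $2d$ elements. Then
\[0\longrightarrow U_{S-a}\longrightarrow U_S\overset{\partial}{\longrightarrow}(\partial U)_{S-a}\longrightarrow0\]
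is exact, where the last term is formed with respect to $X-a$. Indeed, by \eqref{eq:degree} and Proposition~\ref{pr:support} that term is spanned by elements involving at most $2d-2$ letters of $S-a$, and Lemma~\ref{lem:lift} lifts each of these to $U_S$. In particular $\partial U$ satisfies the hypotheses of the claim with $d-1$ in place of $d$. By induction $\dim U_S-\dim U_{S-a}$ is eventually polynomial in $\abs{S}$, and so $\dim U_S$ is as well. Finally, a polynomial taking integer values at all large integers is integer-valued.
\end{proof}

\subsection{Description as a colimit (Proof of Theorem~\ref{thm:inductive})}
\label{sec:inductive}

That a finite presentation leads directly to such a description was shown by Gan--Li \cite{GL1}; we include a proof.

\begin{proof}[Proof of Theorem~\ref{thm:inductive}]
By Theorem~\ref{thm:noetherian} there is an exact sequence $M'\to M\to V\to0$ in which $M'$ and $M$ are finite sums of free FI-modules $M(e)$. Let $N$ be an upper bound for the $e$ that appear. Both sides of the map in the theorem are right exact in $V$, so we may assume that $V=M(e)$ with $e\leq N$.

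The diagram $S\mapsto M(e)_S$ then splits into one summand for each injection $f\colon[e]\inj[n]$, equal to $R$ on the sets containing $f([e])$ and to $0$ elsewhere. Since $e\leq N$, the indexing poset has a least set containing $f([e])$, namely $f([e])$ itself. So this summand has colimit $R$, which maps isomorphically to $Rf\subset M(e)_n$.
\end{proof}

\begin{thebibliography}{BFKM}
\small

\bibitem[BFKM]{BFKM} M.~Boja\'nczyk, J.~Fijalkow, B.~Klin, and J.~Moerman, Orbit-finite-dimensional vector spaces and weighted register automata, arXiv:2104.02438.

\bibitem[CE]{CE} T.~Church and J.~S.~Ellenberg, Homology of FI-modules, \emph{Geom. Topol.} 21 (2017). arXiv:1506.01022.

\bibitem[CEF]{CEF} T.~Church, J.~S.~Ellenberg, and B.~Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} 164 (2015). arXiv:1204.4533.

\bibitem[CEFN]{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb, and R.~Nagpal, FI-modules over Noetherian rings, \emph{Geom. Topol.} 18 (2014). arXiv:1210.1854.

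\bibitem[Dj]{Dj} A.~Djament, Des propri\'et\'es de finitude des foncteurs polynomiaux, arXiv:1308.4698.

\bibitem[GL1]{GL1} W.~L.~Gan and L.~Li, On central stability, \emph{Bull. Lond. Math. Soc.} 49 (2017).

\bibitem[GL2]{GL2} W.~L.~Gan and L.~Li, An inductive machinery for representations of categories with shift functors, \emph{Trans. Amer. Math. Soc.} 371 (2019). arXiv:1610.09081.

\bibitem[GHL]{GHL} A.~Ghosh, P.~Hofman, and S.~Lasota, Solvability of orbit-finite systems of linear equations, arXiv:2201.09060.

\bibitem[GLL]{GLL} R.~L.~Graham, S.-Y.~R.~Li, and W.-C.~W.~Li, On the structure of $t$-designs, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980).

\bibitem[GJ]{GJ} J.~E.~Graver and W.~B.~Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973).

\bibitem[Kr]{Kr} H.~Krause, The artinian conjecture (following Djament, Putman, Sam, and Snowden), arXiv:1411.5557.

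\bibitem[Li]{Li} L.~Li, Two homological proofs of the Noetherianity of $\FI_G$, arXiv:1603.04552.

\bibitem[LR]{LR} L.~Li and E.~Ramos, Depth and the local cohomology of $\FI_G$-modules, \emph{Adv. Math.} 329 (2018).

\bibitem[SS]{SS} S.~V~Sam and A.~Snowden, Gr\"obner methods for representations of combinatorial categories, \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem[Sn]{Sn} A.~Snowden, Syzygies of Segre embeddings and $\Delta$-modules, \emph{Duke Math. J.} 162 (2013).

\end{thebibliography}

\end{document}
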